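\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\epsilon}
\newcommand{\bits}{\{0,1\}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\DHO}{\textnormal{\textsc{DoHO}}}

\title{A Short Analysis of Testers for Distributions of Huge Objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldreich and Ron introduced a model for testing distributions over long
strings, in which the tester pays for each bit that it reads from its
samples. Their main general theorem concerns properties that are closed under
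mapping. It turns any standard tester of sample complexity $s(n,\e)$ for such
a property into a tester that reads only $\tO(s(n,\e/2)/\e)$ bits.

We give a short and self-contained proof of this theorem, with the same number
of samples and a slightly better bound on the number of queries. The proof
rests on two lemmas of a few lines each, one proved by a moment bound and the
other by symmetry. The two lemmas also yield the following results of
Goldreich and Ron.
\begin{itemize}
\item Uniformity over some set of $m$ strings is testable with
$\tO(m/\e^3)$ queries.
\item Equality of two distributions, one of which has support size at most
$m$, is testable with $\tO(m^{2/3}/\e^3)$ queries.
\end{itemize}
\end{abstract}

\section{Introduction}

A tester for a property of distributions is usually charged for the number of
samples that it draws (see~\cite[Chap.~11]{G}). When each sample is a very
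long string, this hides the cost of reading the samples. Goldreich and
Ron~\cite{GR} proposed to charge for each bit that is read, and to regard two
distributions as close if one can be turned into the other by changing few
bits of a typical sample.

They showed that, for a wide class of properties, the obvious approach works:
Choose a few locations at random, read all samples only there, and hand the
results to a standard tester. The difficulty is that the tested distribution
may have a huge support, in which case the chosen locations necessarily
confuse many strings that are far apart. The purpose of this paper is to give
a short explanation of why this confusion is harmless.

\subsection{The model}

We identify distributions over $\bits^n$ with random variables, and let
$\Delta(x,y)$ be the fraction of locations on which the strings $x$ and $y$
differ. The \emph{earth mover's distance} and the \emph{total variation
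distance} between $X$ and $Y$ are
\[
 d(X,Y)=\min \E[\Delta(x,y)]
 \qquad\mbox{and}\qquad
 \TV(X,Y)=\min \Pr[x\neq y],
\]
where both minima are over all couplings of $x\sim X$ and $y\sim Y$. Both are
metrics, and $d\leq\TV$. We call $X$ \emph{$\e$-far} from $Y$ if $d(X,Y)>\e$,
and \emph{$\e$-close} to it otherwise. Being $\e$-far from a set of
distributions means being $\e$-far from each of its members. The term
\emph{$\e$-TV-far} refers to $\TV$ in the same way.

\begin{definition}[Standard testers and \DHO\ testers~\cite{GR}]
Let $\D=\{\D_n\}$, where $\D_n$ is a set of distributions over $\bits^n$.
A tester for $\D$ is given $n$, $\e$, and independent samples of an unknown
distribution $X$. If $X\in\D_n$, it must accept with probability at least
$2/3$; it has \emph{one-sided error} if this probability is always~1.
\begin{enumerate}
\item A \emph{standard} tester sees its samples in full. It must reject with
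probability at least $2/3$ if $X$ is $\e$-TV-far from $\D_n$.
\item A tester in the model of \emph{distributions over huge objects} (\DHO)
sees only the bits of the samples that it queries. It must reject with
probability at least $2/3$ if $X$ is $\e$-far from $\D_n$.
\end{enumerate}
\end{definition}

The property $\D$ is \emph{closed under mapping} if $X\in\D_n$ implies
$g(X)\in\D_n$ for every function $g:\bits^n\to\bits^n$. Examples are having
support size at most $m$, and being \emph{$m$-grained} (i.e., having only
probabilities that are integer multiples of $1/m$).

\subsection{Our Results}

Our main contribution is a new proof of the following result, which is
Theorem~2.2 of~\cite{GR}.

\begin{theorem}[From standard testers to \DHO\ testers]\label{main:thm}
Let $\D$ be closed under mapping, and let $T$ be a standard tester for $\D$ of
sample complexity $s(n,\e)$. Then, $\D$ has a \DHO\ tester of query complexity
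$\tO(\e^{-1}\cdot s(n,\e/2))$. This tester takes $3\cdot s(n,\e/2)$ samples,
and queries all of them at the same $O(\e^{-1}\log s(n,\e/2))$ uniformly
distributed locations. If $T$ has one-sided error, then so does the new
tester.
\end{theorem}

The number of locations in~\cite{GR} is $O(\e^{-1}\log(s(n,\e/2)/\e))$;
otherwise, the two statements are the same. We also derive the concrete
testers of~\cite[Cor.~2.3 and Thm.~5.2]{GR}.

\begin{theorem}[Support size, being grained, and uniformity]\label{three:thm}
For $m\leq2^n$, each of the following properties has a \DHO\ tester that makes
$O(\e^{-1}\log(m/\e))$ queries to each sample.
\begin{enumerate}
\item Having support size at most $m$, using $O(m/\e)$ samples, with one-sided
error.
\item Being $m$-grained, using $O(m/\e^2)$ samples.
\item Being uniform over some set of $m$ strings, using $O(m/\e^2)$ samples.
\end{enumerate}
\end{theorem}

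\begin{theorem}[Equality]\label{eq:thm}
Suppose that at least one of the distributions $X$ and $Y$ has support size at
most $m$. Then, the case $X\equiv Y$ can be distinguished from the case that
$X$ is $\e$-far from $Y$, with error probability at most $1/3$, by taking
$O(\max(m^{2/3}/\e^{4/3},m^{1/2}/\e^2))$ samples of each distribution and
making $O(\e^{-1}\log m)$ queries to each sample.
\end{theorem}

The only external result that we use is the standard equality tester
of~\cite{CDVV}, and it is needed only for Theorem~\ref{eq:thm}. We do not
revisit the lower bounds of~\cite{GR} or the other testers presented there.

\subsection{Orientation and Techniques}

We keep two ingredients of~\cite{GR}. One is the tester, which runs $T$ on the
restrictions of the samples to a random sequence $J$ of locations. The other
is a mental experiment, in which we draw an auxiliary list of samples, and
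move each string to a list member that agrees with it on $J$ (if there is
one). It must be shown that the resulting distribution is close to the tested
one, and that its samples collide when their restrictions do. What we replace
is the proof of these two facts, which is the bulk of the original argument.

The original argument seeks a list that \emph{covers} all likely restrictions.
It classifies restrictions as heavy or light, and takes a union bound over all
restrictions to show that a random list covers the heavy ones. It then fixes,
by averaging, one list that does so for most choices of $J$. Finally, it
bounds the distance by treating near and far strings separately (with a second
averaging argument), and bounds the collisions by treating heavy and light
restrictions separately.

We do not ask the list to cover anything, and we never fix it. All these
steps then disappear, and each of the two facts uses just one source of
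randomness.
\begin{itemize}
\item \emph{Closeness uses only the choice of $J$.} A string has $N+1$ possible
destinations, where $N$ is the length of the list, and a distant destination
is exponentially unlikely to agree with it on $J$.
\item \emph{The collision bound uses only the choice of the samples.} Two
samples that agree on $J$ are moved to the same string, unless the second is
the only one, among itself and the $N$ list members, that agrees with the
first. By symmetry, this has probability at most $1/(N+1)$.
\end{itemize}

\paragraph{Conventions.}
Throughout, $J$ is a sequence of $\ell$ locations in $[n]$, and a random $J$
consists of $\ell$ independent uniform locations. We write $x_J$ for the
$n$-bit string obtained from $x$ by zeroing all locations outside $J$. Thus,
$x_J$ is determined by at most $\ell$ queries to $x$, and
\begin{equation}\label{agree:eq}
 \Pr_J[x_J=y_J]\;=\;(1-\Delta(x,y))^\ell\;\leq\;e^{-\ell\cdot\Delta(x,y)}.
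\end{equation}
Logarithms inside the $O$-notation are taken to be at least~1.

\subsection{Related work}

The closest work is~\cite{GR}, and we know of no other proof of
Theorem~\ref{main:thm}. Our two lemmas apply classical ideas.
Lemma~\ref{near:lem} is an exponential-moment form of the Occam's razor
argument~\cite{BEHW}. Lemma~\ref{shared:lem} is a leave-one-out argument, of
the kind used for estimating unseen probability mass~\cite{Good} and in
learning theory~\cite{HLW}. Making a tester oblivious to labels by a random
bijection is also standard (see~\cite{Batu} and~\cite[Thm.~11.12]{G}).

Later studies of the model deal with index-invariant properties~\cite{CFGMS},
with adaptivity~\cite{AF}, and with lower bounds for grained and uniform
distributions~\cite{CSY}. For support size, Adar, Fischer and
Levi~\cite{AFL} obtain a better dependence on $\e$ than that in
Theorem~\ref{three:thm}. They also show that one-sided error requires
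$\Omega(\e^{-1}m\log m)$ queries, whereas $O(m/\e)$ samples suffice in the
standard model. Hence, the logarithmic factor in Theorem~\ref{main:thm} cannot
be dropped.

\subsection{Organization}

Section~\ref{main:sec} contains the entire proof of Theorem~\ref{main:thm}.
Theorems~\ref{three:thm} and~\ref{eq:thm} are derived in
Sections~\ref{three:sec} and~\ref{eq:sec}, respectively.

\section{Properties that are Closed under Mapping}\label{main:sec}

We first describe the mental experiment and prove the two lemmas, and then
present the tester.

\subsection{Representatives}

\begin{definition}[The representative of a string]\label{rep:def}
Given $J$ and a list $w_1,\dots,w_N\in\bits^n$, let $f(x)$ be the first string
$w$ in the sequence $w_1,\dots,w_N,x$ that satisfies $w_J=x_J$.
\end{definition}

\begin{lemma}[Representatives are near]\label{near:lem}
Fix any list $w_1,\dots,w_N$, any distribution $X$, and any $\delta>0$. Then,
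\[
 \Pr_J[\,d(X,f(X))>\delta\,]\;\leq\;(N+1)\cdot e^{-\delta\ell}.
\]
\end{lemma}

\begin{proof}
For each $x$, the string $f(x)$ agrees with $x$ on $J$ and lies in
$\{w_1,\dots,w_N,x\}$, a set that does not depend on $J$. So, by
Eq.~\eqref{agree:eq},
\[
 \E_J\big[e^{\ell\cdot\Delta(x,f(x))}\big]
 \;\leq\sum_{w\in\{w_1,\dots,w_N,x\}}
      e^{\ell\cdot\Delta(x,w)}\cdot\Pr_J[w_J=x_J]
 \;\leq\;N+1.
\]
Since $d(X,f(X))\leq\E_{x\sim X}[\Delta(x,f(x))]$, convexity gives
$\E_J[e^{\ell\cdot d(X,f(X))}]\leq N+1$. Now apply Markov's inequality.
\end{proof}

\begin{lemma}[Representatives are shared]\label{shared:lem}
Fix any $J$ and $x$, and draw $y,w_1,\dots,w_N$ independently from one
distribution. Then, except with probability at most $1/(N+1)$, we have
$f(x)=f(y)$ if and only if $x_J=y_J$.
\end{lemma}

\begin{proof}
Since $f$ does not change the bits in $J$, the equality $f(x)=f(y)$ implies
$x_J=y_J$. If $x_J=y_J$ and some $w_i$ agrees with $x$ on $J$, then both $x$
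and $y$ are mapped to the first such $w_i$. So the equivalence can fail only
if, among the $N+1$ draws, $y$ alone agrees with $x$ on $J$. The $N+1$ events
of the form ``this draw alone agrees with $x$ on $J$'' are disjoint and
equally likely.
\end{proof}

\subsection{The tester and its analysis}

\begin{proof}[Proof of Theorem~\ref{main:thm}]
Fix $n$ and $\e$, and let
\[
 t=3\cdot s(n,\e/2),\qquad N=27t^2,\qquad
 \ell=\big\lceil 2\e^{-1}\ln(27(N+1))\big\rceil=O(\e^{-1}\log t).
\]
Let $T'$ be the algorithm that, given $t$ strings, applies one uniformly random
bijection of $\bits^n$ to all of them, runs $T$ with proximity parameter $\e/2$
on each third of the resulting sequence, and rules by majority. Bijections
preserve $\D_n$ as well as $\TV$. Hence, $T'$ is a standard tester with
proximity parameter $\e/2$ and error probability at most
$3\cdot(1/3)^2\cdot(2/3)+(1/3)^3=7/27$, and it has one-sided error if $T$ does.
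Moreover, its acceptance probability depends only on which of its $t$ inputs
are equal, because sequences with the same equalities differ by a bijection.

\paragraph{The tester.}
Given samples $x^{(1)},\dots,x^{(t)}$ of $X$, choose a random $J$, query all
samples at $J$, and output $T'(x^{(1)}_J,\dots,x^{(t)}_J)$.

\paragraph{The case that $X$ is in $\D_n$.}
By closure under mapping, $X_J\in\D_n$ for every $J$. So the tester accepts
with probability at least $20/27$, and always accepts if $T$ has one-sided
error.

\paragraph{The case that $X$ is $\e$-far from $\D_n$.}
For the analysis only, draw $w_1,\dots,w_N$ from $X$, independently of each
other and of everything else, and let $f$ be as in Definition~\ref{rep:def}.
We compare the tester with the imaginary execution
$T'(f(x^{(1)}),\dots,f(x^{(t)}))$.

By Lemma~\ref{near:lem}, except with probability
$(N+1)e^{-\e\ell/2}\leq1/27$, the distribution $f(X)$ is $\e/2$-close to $X$.
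It is then $\e/2$-far, and hence $\e/2$-TV-far, from $\D_n$. Once $J$ and the
list are fixed, the $f(x^{(i)})$'s are independent samples of $f(X)$. Thus, the
imaginary execution accepts with probability at most $1/27+7/27$.

By Lemma~\ref{shared:lem}, applied to each pair of samples, the sequences
$(x^{(i)}_J)_{i\in[t]}$ and $(f(x^{(i)}))_{i\in[t]}$ have the same equalities
except with probability $\binom{t}{2}/(N+1)<1/27$. Thus, the tester accepts with
probability at most $8/27+1/27=1/3$.
\end{proof}

\section{Support Size, Being Grained, and Uniformity}\label{three:sec}

To apply Theorem~\ref{main:thm}, we need standard testers whose complexity does
not depend on the size of the domain. The following application of testing by
learning suffices.\footnote{The passage to the $\ell_2$-norm, when only one of
two distributions has small support, is also used in~\cite[Apdx.~A.4]{GR}.}

\begin{proposition}[A standard tester for small supports]\label{small:prop}
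Any property whose members all have support size at most $m$ has a standard
tester that uses $s=\lceil12m/\e^2\rceil$ samples.
\end{proposition}

\begin{proof}
Let $p$ be the tested distribution and $\hat p$ be the empirical distribution
of the samples. The tester accepts if and only if $\TV(q,\hat p)\leq\e/2$ for
some $q$ in the property.

We have $\E[\|\hat p-p\|_2^2]=\sum_xp(x)(1-p(x))/s\leq1/s$. So, with
probability at least $2/3$, it holds that $\|\hat p-p\|_2^2\leq\e^2/(4m)$. In
that case, by Cauchy--Schwarz, $|\hat p(A)-p(A)|\leq\e/2$ for every set $A$ of
at most $m$ strings. For any distribution $r$, the distance $\TV(q,r)$ is the
maximum of $q(A)-r(A)$ over the subsets $A$ of the support of $q$. Hence,
$|\TV(q,\hat p)-\TV(q,p)|\leq\e/2$ for every $q$ in the property, and the
verdict is correct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three:thm}]
For Part~1, consider the standard tester that accepts if and only if it sees
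at most $m$ distinct strings. Suppose that $X$ is $\e$-TV-far from the
property. As long as at most $m$ distinct strings have been seen, the next
sample is new with probability at least $\e$. The expected time until $m+1$
distinct strings are seen is therefore at most $(m+1)/\e$, and
$\lceil3(m+1)/\e\rceil$ samples suffice by Markov's inequality. Now apply
Theorem~\ref{main:thm}. Part~2 follows from Proposition~\ref{small:prop} and
Theorem~\ref{main:thm}.

For Part~3, we use the reduction of~\cite{GR}. Let $k=\lceil\log_2m\rceil$.
If $n<2k/\e$, read the samples in full and use Proposition~\ref{small:prop}.
Otherwise, run the tester of Part~2 with proximity parameter $\e/2$. A
distribution that is uniform over $m$ strings is $m$-grained. Conversely, an
$m$-grained distribution is uniform over a multi-set of $m$ strings, and
overwriting their first $k$ bits with distinct values moves it by at most
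$k/n\leq\e/2$. Hence, a distribution that is $\e$-far from being uniform over
$m$ strings is $\e/2$-far from being $m$-grained.
\end{proof}

\section{Pairs of Distributions}\label{eq:sec}

Lemma~\ref{near:lem} holds for any list, and so we may take the list to be the
small support. We combine this with the following result.

\begin{theorem}[Standard testing of equality {\cite[Thm.~1]{CDVV}}]
\label{cdvv:thm}
Given $O(\max(k^{2/3}/\gamma^{4/3},k^{1/2}/\gamma^2))$ samples of each of two
distributions $p$ and $q$ over $[k]$, one can distinguish $p=q$ from
$\|p-q\|_1\geq\gamma$ with error probability at most $1/3$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{eq:thm}]
The tester chooses a random $J$ of length
$\ell=\lceil4\e^{-1}\ln(40(m+1))\rceil$ and a uniformly random function
$h:\bits^n\to[40m]$. It runs the algorithm of Theorem~\ref{cdvv:thm} on
$h(X_J)$ and $h(Y_J)$, with $\gamma=\e/2$ and with the error reduced to $0.1$
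by repetition. The complexity is as claimed, and if $X\equiv Y$ then the tester
accepts with probability at least $0.9$. So suppose that $d(X,Y)>\e$ and, by
symmetry, that $Y$ has support size at most $m$.

\paragraph{The effect of $J$.}
Define $f$ using a list of the strings in the support of $Y$. For $y$ in this
support, $x_J=y_J$ implies $f(x)=f(y)$. Coupling $x\sim X$ and $y\sim Y$ so
that $\Pr[x_J\neq y_J]=\TV(X_J,Y_J)$, we get $d(f(X),f(Y))\leq\TV(X_J,Y_J)$.
Hence,
\[
 \e\;<\;d(X,f(X))+\TV(X_J,Y_J)+d(f(Y),Y).
\]
By Lemma~\ref{near:lem}, with probability at least $1-2/40=0.95$, the first and
last terms are both at most $\e/4$. Fix such a $J$, and let
$\tau=\TV(X_J,Y_J)>\e/2$.

\paragraph{The effect of $h$.}
Let $u(z)=\Pr[Y_J=z]-\Pr[X_J=z]$ and $A=\{z:u(z)>0\}$. Then, $|A|\leq m$ and
$\sum_{z\in A}u(z)=\sum_{z\notin A}|u(z)|=\tau$. Each $z\notin A$ is mapped into
$h(A)$ with probability at most $1/40$. By Markov's inequality, with
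probability at least $0.95$, the sum of $|u(z)|$ over the strings $z\notin A$
that are mapped into $h(A)$ is at most $\tau/2$. In that case,
\[
 \Pr[h(Y_J)\in h(A)]-\Pr[h(X_J)\in h(A)]\;\geq\;\tau/2\;>\;\e/4,
\]
and so the $\ell_1$-distance between $h(X_J)$ and $h(Y_J)$ exceeds $\e/2$.
Altogether, the tester rejects with probability at least $1-0.05-0.05-0.1>2/3$.
\end{proof}

\end{document}
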